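\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The range of universality in bootstrap percolation on high-dimensional graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{60K35, 60C05}

\begin{document}
\begin{abstract}
In bootstrap percolation a vertex becomes infected when the number of its infected neighbours reaches its threshold. For the majority rule, Balogh, Bollob\'as and Morris located the phase transition on the hypercube, and Collares, Erde, Geisler and Kang showed that its location is universal among regular graphs with a local coordinate system. They asked how far this universality extends, and what replaces it in irregular graphs.

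We show that no geometric structure is needed. On any graph whose small subgraphs are sparse, and for arbitrary initial densities and arbitrary large thresholds, the infection probability of each vertex is given by a deterministic mean-field recursion, up to a small change in the thresholds. It follows that the universal behaviour holds for all $d$-regular graphs whose subgraphs of order at most $d^{10}\log|V|$ have degeneracy $o(\sqrt{d\log d})$, and we show that this degeneracy bound is best possible. For Cartesian products of connected graphs of bounded degree, up to doubly exponential order, we show that the transition is always governed by the minimum degree.

Finally, we determine how small the threshold may be on the $n$-dimensional hypercube: mean-field behaviour sets in at thresholds of order $\log\log n$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and background}

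Bootstrap percolation, introduced by Chalupa, Leath and Reich \cite{CLR}, describes an infection which needs several sources in order to spread. Let $G$ be a finite graph with vertex set $V$, in which each vertex $v$ has a \emph{threshold} $r(v)>0$. A set $A\subseteq V$ is infected at the start, and a vertex $v$ becomes infected, permanently, as soon as it has at least $r(v)$ infected neighbours. We write $[A]$ for the set of vertices which are eventually infected, and say that $A$ \emph{percolates} if $[A]=V$. In \emph{majority bootstrap percolation} the threshold $r(v)$ is half of the degree $d(v)$.

Suppose that each vertex belongs to $A$ independently with probability $p$, and let $\Phi(p,G)$ be the probability that $A$ percolates. The \emph{critical probability} $p_c(G)$ is the value of $p$ at which $\Phi(p,G)=1/2$. For a sequence of graphs $G_n$, we say that the \emph{critical window lies in} $a_n+o(b_n)$ if $\Phi(a_n-\alpha b_n,G_n)\to0$ and $\Phi(a_n+\alpha b_n,G_n)\to1$ for every fixed $\alpha>0$.

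On a tree the model is solved by a recursion, because distinct branches are independent \cite{BPP,CLR}, and this solution carries over to random regular graphs \cite{BP}. On grids of fixed dimension the same recursion is badly wrong, since rare droplets take over the whole graph \cite{AL,BBDM}. High-dimensional graphs such as the hypercube $Q^n$ lie between these extremes. They have large degree, but they also have many short cycles, and so many vertices that extremely unlikely configurations occur somewhere. The starting point for their study is the following result.

\begin{theorem}[Balogh, Bollob\'as and Morris \cite{BBM09}]\label{t:BBM}
The critical window for majority bootstrap percolation on $Q^n$ lies within $O\big(\frac{\log\log n}{\sqrt{n\log n}}\big)$ of $\frac12-\frac12\sqrt{\frac{\log n}{n}}$.
\end{theorem}

Collares, Erde, Geisler and Kang \cite{CEGK24,CEGK25} showed that this behaviour is not special to the hypercube. They introduced two classes $\mathcal F$ and $\mathcal H$, each defined by six properties which imitate a local coordinate system. The second class contains the permutahedron. We write $\delta$ and $\Delta$ for the minimum and maximum degree.

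\begin{theorem}[{\cite[Theorem 1.5]{CEGK25}}, informal]\label{t:CEGK}
For graphs in $\mathcal H$ with $\delta\to\infty$, the critical window for majority bootstrap percolation lies, up to terms of lower order, between
\[
\frac12-\frac12\sqrt{\frac{\log\delta}{\delta}}\qquad\text{and}\qquad\frac12-\frac12\sqrt{\frac{\log\Delta}{\Delta}}.
\]
\end{theorem}

The graphs in $\mathcal H$ have fewer than $\exp(\delta^{3/2})$ vertices. For tori, Koval and Peres \cite{KP} recently determined the limit of the critical probability for every side length.

Theorem~\ref{t:CEGK} leaves two basic problems open, both raised in \cite[Section 6]{CEGK25}. The first is to find the broadest class of graphs with this universal behaviour. A test case from \cite{CEGK24} is the \emph{generalised hypercube} $Q^n_k$, in which two points of $\{0,1\}^n$ are adjacent if their Hamming distance is at most $k$. Here the bounds of Zhu \cite{Zhu25} do not determine the order of $\frac12-p_c$. The second problem is to locate the transition in irregular graphs. This was done in \cite{CEGK25} for products of stars, where the minimum degree decides, and \cite[Question 6.2]{CEGK25} asks whether some product graph behaves differently.

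A third problem is to find the range of thresholds for which the hypercube behaves like a tree. For $r=2$ its critical probability is of order $n^{-2}2^{-2\sqrt n}$ \cite{BB,BBM10}, far below the value on the tree, and similar behaviour was conjectured in \cite{BBM10} for every fixed $r$. In the other direction, Zhu \cite{Zhu26} has extended Theorem~\ref{t:BBM} to further thresholds.

\subsection{Our contribution}

We replace the geometric properties, and the bound on the order, by a single condition.

\begin{definition}
Let $\kappa\in\mathbb N$. A graph is \emph{locally $\kappa$-degenerate} if every non-empty subgraph with at most $\Delta^{10}\log|V|$ vertices has a vertex of degree at most $\kappa$.
\end{definition}

We allow each vertex $v$ its own initial probability $p_v$. Let $(U_v)_{v\in V}$ be independent and uniform on $[0,1]$, and let $A=\{v:U_v\le p_v\}$. For $x\in[0,1]^V$ define
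\[
Y_x(v)=|\{w\in N(v):U_w\le x_w\}|\qquad\text{and}\qquad F(x)_v=p_v+(1-p_v)\,\PP[Y_x(v)\ge r(v)].
\]
The \emph{mean-field recursion} is given by $q^0=p$ and $q^{i+1}=F(q^i)$. It treats the neighbours of each vertex as if they were independent. The iterates increase to a fixed point of $F$, which we denote by $q(p,r)$. Our main result says that this deterministic vector describes the true process at every vertex.

\begin{theorem}\label{t:main}
There is an absolute constant $c>0$ such that the following holds. Let $G$ be locally $\kappa$-degenerate with $\Delta\ge2$, let $p\in[0,1)^V$, and let all thresholds be at least $\rho>0$. Suppose that $0<\eps\le1/2$ and
\begin{equation}\label{e:cond}
\kappa\le c\,\eps\rho\cdot\min\left\{1,\ \frac{\eps\sqrt\rho+\eps^2\rho}{\log\Delta}\right\}.
\end{equation}
Then, for every $v\in V$,
\[
q_v\big(p,(1+\eps)r\big)-\Delta^{-6}\ \le\ \PP\big[v\in[A]\big]\ \le\ q_v\big(p,(1-\eps)r\big)+\Delta^{-6}.
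\]
Moreover, if $q(p,(1+\eps)r)\equiv1$, then $A$ percolates with probability at least $1-\Delta^{-6}$.
\end{theorem}

No regularity, symmetry or bound on codegrees is assumed, and the recursion may take arbitrarily many steps to converge.

For the majority rule and constant $p$, let $p^*(G)=\inf\{p:q(p,d/2)\equiv1\}$. This quantity locates the phase transition whether or not the graph is regular.

\begin{theorem}\label{t:majority}
Let $G_n$ be locally $\kappa$-degenerate graphs with $\delta\to\infty$, and let $\eps\to0$ satisfy \eqref{e:cond} with $\rho=\delta/2$. Then, in majority bootstrap percolation,
\[
\lim_{n\to\infty}\Phi(p,G_n)=\begin{cases}0&\text{if }\ p<p^*(G_n)-20\eps,\\ 1&\text{if }\ p>p^*(G_n)+20\eps.\end{cases}
\]
\end{theorem}

For regular graphs we can say exactly how dense the small subgraphs may be before universality is lost. Let
\[
\hat p(\ell)=\frac12-\frac12\sqrt{\frac{\log\ell}{\ell}}-\frac{2-\log2\pi}{4\sqrt{\ell\log\ell}}.
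\]

\begin{theorem}\label{t:regular}
Consider majority bootstrap percolation on $d$-regular, locally $\kappa$-degenerate graphs with $d\to\infty$.
\begin{enumerate}[$(i)$]
\item If $\kappa=o(\sqrt{d\log d})$, then the critical window lies in $\frac12-\frac12\sqrt{\frac{\log d}{d}}+o\Big(\sqrt{\frac{\log d}{d}}\Big)$.
\item For every fixed $\eta\in(0,1)$ there are such graphs with $\kappa\le3\eta\sqrt{d\log d}$ for which $\Phi(p,G)\to1$ at $p=\frac12-\frac{1+\eta/3}{2}\sqrt{\frac{\log d}{d}}$.
\item If $\kappa=o(\sqrt d/\log^2d)$, then the critical window lies in $\hat p(d)+o\big(1/\sqrt{d\log d}\big)$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{l:examples}, part $(i)$ applies to $Q^n_k$ for every fixed $k$, which settles the test case above. It also applies to the Johnson graph $J(2n,n)$ and to all Ramanujan graphs of order at least $d^{12}$. Of the six properties defining $\mathcal F$ and $\mathcal H$ only bounded backwards expansion is needed, and the order may then be as large as $\exp\exp(o(\sqrt{d\log d}))$. Part $(iii)$ is a by-product. It applies to all regular graphs in $\mathcal F\cup\mathcal H$, and in particular gives $\lambda^*=0$ in \cite[Question 6.1]{CEGK25}.

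Next, we answer \cite[Question 6.2]{CEGK25} in the negative. The factors need not have bounded order.

\begin{theorem}\label{t:product}
Fix $K\in\mathbb N$. Let $G_n$ be a Cartesian product of $n$ connected graphs, each with at least one edge and with maximum degree at most $K$, and suppose that $\log\log|V|=o(\sqrt n/\log^2n)$. Then the critical window for majority bootstrap percolation lies in $\hat p(\delta)+o\big(1/\sqrt{\delta\log\delta}\big)$.
\end{theorem}

Finally, let $p_c(Q^n,r)$ be the critical probability of the hypercube when every threshold equals $r$. Theorem~\ref{t:main} applies when $r\gg\log n$. A different argument follows the mean-field behaviour down to the point where it ends.

\begin{theorem}\label{t:cube}
For every $\eps\in(0,1)$ there is $C>0$ such that the following hold for integers $r=r(n)\ge2$ and large $n$.
\begin{enumerate}[$(i)$]
\item If $\log n\ll r\le n/2$, then $p_c(Q^n,r)=(1+o(1))\frac rn$.
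\item If $C\log\log n\le r\ll\log n$, then $\frac rn\,n^{-(1+\eps)/r}\le p_c(Q^n,r)\le\frac rn\,n^{-(1-\eps)/r}$.
\item If $r\le\log\log n$, then $p_c(Q^n,r)\le2^{-\log^2n}$.
\end{enumerate}
\end{theorem}

In $(i)$ and $(ii)$, percolation begins roughly when the first round infects a $1/n$ fraction of the vertices, as on a tree. In $(iii)$ the mean-field prediction, which is at least $n^{-2}/2$, fails by a superpolynomial factor. The crossover therefore takes place at $r=\Theta(\log\log n)$.

\subsection{Key proof techniques}

The proofs in \cite{BBM09,CEGK24,CEGK25} follow the process, or a more generous version of it, for a bounded number of rounds. We keep their idea of leaving some slack in the threshold, but we guess the final state directly: a vertex $v\notin A$ should be infected when $Y_q(v)\ge r(v)$. This guess is local, however long the process runs. A vertex is called \emph{exceptional} if the guess is inconsistent in its neighbourhood.

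The main step is a large deviation bound for the number of exceptional vertices in a given set. A degeneracy ordering lets us discard a few terms so that each random variable is used only a few times, and then Finner's inequality applies. Koval and Peres \cite{KP} also used this inequality, on the spheres of a torus. Applied directly it would lose too much for Theorem~\ref{t:regular}, so we combine it with a random sparsification. An argument in the style of Aizenman and Lebowitz \cite{AL} then shows that the exceptional vertices have only local effects.

For Theorem~\ref{t:cube}$(ii)$ we adapt another idea from \cite{KP}, namely to cover rare configurations scale by scale at a bounded cost in the threshold per scale. In place of their rectangles we use closures under the $6$-neighbour rule, whose volume we bound using a theorem of Morrison and Noel \cite{MN}.

\subsection{Organisation of the paper}

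Section~\ref{s:prelim} collects probabilistic tools and examples. Theorems~\ref{t:main}--\ref{t:cube} are proved in Sections~\ref{s:main}--\ref{s:cube}, in that order. Section~\ref{s:discussion} describes what our methods leave open.

\section{Preliminaries}\label{s:prelim}

Logarithms are natural unless a base is shown, and \emph{whp} means with probability tending to one. We write $B(S,k)$ for the set of vertices within distance $k$ of $S$, so that $|B(S,k)|\le2\Delta^k|S|$. In a graph of maximum degree $D$, each vertex lies in at most $(eD)^m$ connected sets of size $m$.

\subsection{Probabilistic tools}

We use the Chernoff and Hoeffding inequalities freely, including the bound $\PP[X\ge t]\le(e\,\EE X/t)^t$ for a sum $X$ of independent Bernoulli variables. We also use the normal approximation (see \cite[Chapter VII]{Feller}): as $d\to\infty$, uniformly for $x\in[\frac14,\frac34]$ and $0\le y\le\log d$,
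\begin{equation}\label{e:normal}
\PP\Big[\Bin(d,x)\ge dx+y\sqrt{dx(1-x)}\Big]=(1+o(1))\,\PP[\mathcal N(0,1)\ge y].
\end{equation}
The last probability is $\Theta\big(e^{-y^2/2}/(1+y)\big)$, and is asymptotic to $e^{-y^2/2}/(y\sqrt{2\pi})$ as $y\to\infty$.

\begin{lemma}[Finner \cite{Finner}]\label{l:Finner}
Let $f_1,\dots,f_m$ be non-negative functions of a family of independent random variables. If each variable is used by at most $k$ of the functions, then $\EE\prod_jf_j\le\prod_j(\EE f_j^k)^{1/k}$.
\end{lemma}

The next lemma turns a change of threshold into a change of odds.

\begin{lemma}\label{l:odds}
Let $Y$ be a sum of independent Bernoulli variables, let $t,a\in\mathbb N$, and set $m=t+2a$ and $\vartheta=\max\big\{\frac{a^2}{2m},\frac{a}{4\sqrt m}\big\}$. Then
\[
\PP[Y\ge t+4a]\,\PP[Y<t]\le e^{-\vartheta}\,\PP[Y\ge t]\,\PP[Y<t+4a].
\]
\end{lemma}

\begin{proof}
Let $f(k)=\PP[Y=k]$. We may assume that the left-hand side is positive, so that $f$ is positive on $[t-1,t+4a]$. The generating function of $Y$ has only real roots. By Newton's inequalities, $kf(k)/f(k-1)$ is therefore non-increasing where it is defined.

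For $j\ge0$ put $h_j=f(m+j)$ if $f(m)\le f(m-1)$, and $h_j=f(m-1-j)$ otherwise. In both cases $h_{j+1}\le\frac{m}{m+j+1}h_j$. Hence $H_j=\sum_{i\ge j}h_i$ satisfies $H_j\le\frac{m+b}{b}h_j$ whenever $j\ge b\ge1$. For $j\ge a$ this gives $H_j\le\frac{2m}{a}h_j$. With $b=\lceil\sqrt m\rceil$ it also gives $H_j\le bh_j+H_{j+b}\le4\sqrt m\,h_j$. So $H_{j+1}\le(1-\vartheta/a)H_j$ for $j\ge a$, and $H_{2a}\le e^{-\vartheta}H_a$.

In the first case we obtain $\PP[Y\ge t+4a]\le e^{-\vartheta}\PP[Y\ge t]$, and in the second $\PP[Y<t]\le e^{-\vartheta}\PP[Y<t+4a]$. Either inequality implies the lemma.
\end{proof}

\subsection{Locally degenerate graphs}

Following \cite{CEGK24}, a graph has \emph{$K$-bounded backwards expansion} if $|N(y)\cap B(x,\ell)|\le K\ell$ whenever $x$ and $y$ are at distance $\ell$.

\begin{lemma}\label{l:examples}
Let $s=\Delta^{10}\log|V|$. Each of the following graphs is locally $\kappa$-degenerate.
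\begin{enumerate}[$(a)$]
\item A graph with $K$-bounded backwards expansion, with $\kappa=3K\lceil\log_2s\rceil$.
\item A Cartesian product of graphs of maximum degree at most $K$, with $\kappa=2K\lceil\log_2s\rceil$.
\item The graph $Q^n_k$ for fixed $k$, and the graph $J(2n,n)$, with $\kappa=O(\sqrt\Delta)$.
\item For large $d$, a $d$-regular graph with at least $d^{12}$ vertices and second eigenvalue at most $\lambda\in\mathbb N$, with $\kappa=\lambda+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Let $L=\lceil\log_2s\rceil$, let $H$ be a subgraph of minimum degree greater than $3KL$, and fix $x\in V(H)$. Let $n_j$ be the number of vertices of $H$ at distance $j$ from $x$ in $G$. Counting the edges of $H$ between consecutive spheres gives $2KLn_j<KLn_{j+1}$ for $j<L$. Hence $n_L>2^L\ge s$.

$(b)$ We claim that each non-empty set $S$ spans at most $K|S|\log_2|S|$ edges. If $|S|\ge2$, partition $S$ according to a coordinate on which it is not constant, and let $S'$ be a smallest class. At most $K|S'|$ edges join $S'$ to $S\setminus S'$. Since $|S'|\le|S|/2$, the claim follows by induction.

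$(c)$ This follows from the isoperimetric bounds of \cite{RR}, but there is a short direct proof. View the vertices of $Q^n_k$ as subsets of $\{1,\dots,n\}$, and let $L=20k+4$. A set of size at most $kL$ has $O(n^{k/2})$ neighbours which are no larger than itself, and $O(n^{(k-1)/2})$ which are strictly smaller. Let $H$ be a subgraph of minimum degree at least $Mn^{k/2}$, where $M=M(k)$ is large. By symmetry we may assume that $H$ contains the empty set. Let $S_j$ be the set of vertices reached from it in $H$ by $j$ steps, each increasing the size. Double counting gives $|S_{j+1}|=\Omega(\sqrt n\,|S_j|)$ for $j<L$, so $|S_L|=\Omega(n^{10k+2})>s$. The graph $J(2n,n)$ is a subgraph of $Q^{2n}_2$ of degree $n^2$.

$(d)$ By the expander mixing lemma, a set $S$ induces average degree at most $\lambda+d|S|/|V|$.
\end{proof}

\section{The mean-field principle --- Theorem~\ref{t:main}}\label{s:main}

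If $\Delta<\rho/2$, then $[A]=A$ and both fixed points equal $p$, so there is nothing to prove. We may therefore assume that $\Delta\ge\eps\rho\ge\kappa/c$. In particular, $\Delta$ and $\eps\rho$ are large and $\kappa\le\Delta$. Set
\[
\gamma=\frac{\eps\rho}{10}\qquad\text{and}\qquad\theta=\min\left\{\log\Delta,\ \frac{\eps\sqrt\rho+\eps^2\rho}{1000}\right\}.
\]
If $c$ is small enough, then \eqref{e:cond} gives
\begin{equation}\label{e:par}
\gamma\theta\ge200\kappa\log\Delta\qquad\text{and}\qquad\gamma\ge200\kappa.
\end{equation}

\subsection{Exceptional vertices}

A function $g$ of $U=(U_v)_{v\in V}$ with values in $[-1,1]$ is \emph{admissible at $w$} if the following holds. For every $D\subseteq N(w)$ with $|D|\le\kappa$ there is a bounded function $\tilde g\ge g$ which depends only on $U_w$ and $(U_u)_{u\in N(w)\setminus D}$, and which satisfies
\[
\EE e^{\theta\tilde g}\le1+1/\Delta.
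\]
A \emph{test} at $v$ is a sum $Z=\sum_{w\in N(v)}g^Z_w$ in which each $g^Z_w$ is admissible at $w$.

Throughout this subsection, each vertex has a fixed list of at most $\Delta^4$ tests. A vertex is \emph{exceptional} if one of its tests has value at least $\gamma$, and $E$ denotes the set of exceptional vertices.

\begin{lemma}\label{l:moment}
If $T\subseteq V$ and $|B(T,2)|\le\Delta^{10}\log|V|$, then $\EE\big[\Delta^{12|E\cap T|/\kappa}\big]\le\exp(|T|\Delta^{-8})$.
\end{lemma}

\begin{proof}
Order $B(T,2)$ so that each vertex has at most $\kappa$ earlier neighbours. For each test $Z$ at a vertex $v\in T$ and each $w\in N(v)$, let $\tilde g^Z_w$ be the function obtained by taking $D$ to be the set of earlier neighbours of $w$. Let $N^+(v)$ be the set of later neighbours of $v$. Then
\begin{equation}\label{e:drop}
Z\ge\gamma\quad\Longrightarrow\quad\sum_{w\in N^+(v)}\tilde g^Z_w\ge\gamma-\kappa\ge\frac{3\gamma}{4}.
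\end{equation}

The sets $N^+(v)$ may overlap, so we pass to disjoint random subsets, chosen independently of $U$. Let $R$ contain each vertex of $T$ independently with probability $\tau=1/(2\kappa)$. Consider a vertex $w$ with $k\ge1$ earlier neighbours in $T$. If exactly one of them, say $v$, lies in $R$, then put $w$ into a set $W_v$ with probability $\frac12(1-\tau)^{1-k}$, which is at most $1$ because $k\le\kappa$. The sets $W_v\subseteq N^+(v)$ are disjoint, and
\begin{equation}\label{e:sample}
\PP[v\in R\text{ and }w\in W_v]=\tau/2\qquad\text{for all }v\in T\text{ and }w\in N^+(v).
\end{equation}
Define
\[
\Psi=\max\sum_{v\in R'}\bigg(\sum_{w\in W_v}\tilde g^{Z_v}_w-\frac\gamma8\bigg),
\]
where the maximum is over all $R'\subseteq R$ and all choices of one test $Z_v$ at each $v\in R'$. We estimate $\Psi$ in two ways.

First condition on $U$. Fix a test of value at least $\gamma$ at each vertex of $E\cap T$, and take $R'=R\cap E$. By \eqref{e:drop} and \eqref{e:sample},
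\begin{equation}\label{e:psi1}
\EE[\Psi\mid U]\ge|E\cap T|\left(\frac\tau2\cdot\frac{3\gamma}{4}-\frac{\tau\gamma}{8}\right)=\frac{\gamma|E\cap T|}{8\kappa}.
\end{equation}

Now condition instead on $R$ and the sets $W_v$, and let $\lambda=\theta/(2\kappa)$. For a fixed choice of $R'$ and of tests, each $w$ contributes at most one term. A variable $U_u$ is used only by the terms of $u$ and of its earlier neighbours, and so by at most $\kappa+1\le2\kappa$ terms. Lemma~\ref{l:Finner} gives
\[
\EE\exp\bigg(\lambda\sum_{v\in R'}\sum_{w\in W_v}\tilde g^{Z_v}_w\bigg)\le(1+1/\Delta)^{\Delta|R'|}\le e^{|R'|}.
\]
By \eqref{e:par} we have $\lambda\gamma/8\ge12.5\log\Delta$. Summing over all choices, we obtain
\[
\EE e^{\lambda\Psi}\le\big(1+e\Delta^4\Delta^{-12.5}\big)^{|T|}\le\exp(|T|\Delta^{-8}).
\]
The lemma now follows from \eqref{e:psi1} and Jensen's inequality.
\end{proof}

We enlarge $E$ as follows. Start with $L=\varnothing$. While some vertex outside $L$ has at least $\gamma$ neighbours in $E\cup L$, add one such vertex to $L$. At the end set $\overline E=E\cup L$. Every vertex with at least $\gamma$ neighbours in $\overline E$ then lies in $L$.

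\begin{lemma}\label{l:closure}
For every $v\in V$ we have $\PP[v\in\overline E]\le\Delta^{-6}$. Moreover, with probability at least $1-\Delta^{-6}$, no non-empty subset of $\overline E$ induces a graph of minimum degree at least $\gamma$.
\end{lemma}

\begin{proof}
Since $\Delta^{12/\kappa}-1\ge2/\Delta$, Lemma~\ref{l:moment} with $T=\{v\}$ gives $\PP[v\in E]\le\Delta^{-7}$.

Call a connected set $C$ a \emph{witness} if $|C|\le3\Delta^3\log|V|$ and every vertex of $C$ has at least $\gamma$ neighbours in $C\cup E$. Let $C$ be a witness containing $v$, and let $S=C\cup(N(C)\cap E)$. By local degeneracy $S$ spans at most $\kappa|S|$ edges, so $\gamma|C|\le2\kappa|S|$. Hence at least half of the vertices of $S$ lie in $E$.

Let $R\ni v$ be a maximal subset of $C$ whose vertices are pairwise at distance at least $3$ in $G$, and let $m=|R|$. The vertices of $R$ have disjoint neighbourhoods, so $|S|\ge\gamma m$. Since $C\subseteq B(R,2)$, it follows that
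\begin{equation}\label{e:witness}
|E\cap B(R,3)|\ge\gamma m/2\ge100\kappa m.
\end{equation}
The set $R$ is connected in the graph which joins vertices at distance at most $5$. So for given $v$ and $m$ there are at most $(2e\Delta^5)^m$ candidates for $R$. As $m\le3\Delta^3\log|V|$, Lemma~\ref{l:moment} applies to $T=B(R,3)$, and shows that each candidate satisfies \eqref{e:witness} with probability at most $e^m\Delta^{-1200m}$. The probability that some candidate does so is therefore at most $\Delta^{-1000m}$.

It follows that $v$ lies in a witness with probability at most $\Delta^{-100}$. A witness with more than $2\Delta^2\log|V|$ vertices has $m\ge\log|V|$, so the probability that one exists anywhere is at most $2|V|\Delta^{-1000\log|V|}\le\Delta^{-100}$.

Suppose that there is no witness of this size. At every stage of the construction of $L$, each vertex in a component $C$ of $G[L]$ has at least $\gamma$ neighbours in $C\cup E$. A single step merges at most $\Delta$ components, so the first component to exceed $2\Delta^2\log|V|$ vertices would be a witness. Hence no component ever exceeds this size, and all the final components of $G[L]$ are witnesses. This proves the first assertion.

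Finally, a subset of $\overline E$ inducing minimum degree at least $\gamma$ is contained in $L$. On the event just considered its components have at most $2\Delta^2\log|V|$ vertices. Since $\gamma>\kappa$, it must be empty.
\end{proof}

\subsection{Comparing thresholds}

For $\alpha,\beta\in[0,1]$, write $\alpha\prec\beta$ if $e^\theta\alpha(1-\beta)\le\beta(1-\alpha)$. This relation is preserved when $\alpha$ decreases or $\beta$ increases. If $I$ and $J$ are independent Bernoulli variables with means $\alpha\prec\beta$, then
\begin{equation}\label{e:IJ}
\EE e^{\theta(I-J)}=1+(1-e^{-\theta})\big(e^\theta\alpha(1-\beta)-\beta(1-\alpha)\big)\le1.
\end{equation}

For all $x\in[0,1]^V$, $w\in V$ and $t\in[r(w)/2,\,3r(w)/2]$ we have
\begin{equation}\label{e:shift}
\PP\big[Y_x(w)\ge t+\eps r(w)/2\big]\prec\PP\big[Y_x(w)\ge t\big].
\end{equation}
Indeed, apply Lemma~\ref{l:odds} to $\lceil t\rceil$ and $a=\lceil\eps r(w)/10\rceil$. Then $4a\le\eps r(w)/2$ and $m\le2r(w)$, so $\vartheta\ge\max\{\eps^2\rho/400,\,\eps\sqrt\rho/57\}\ge\theta$.

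Below, $Y^D_x(w)$ denotes the count $Y_x(w)$ with the vertices of $D$ left out.

\subsection{The lower bound}

Let $q^0,q^1,\dots$ be the mean-field iterates for the thresholds $(1+\eps)r$. Define an increasing sequence of sets by
\[
X_0=A\qquad\text{and}\qquad X_{i+1}=A\cup\{w:Y_{q^i}(w)\ge r(w)+2\gamma\}.
\]
Since $2\gamma\le\eps r(w)$, we have $\PP[w\in X_i]\ge q^i_w$. Let $\bar q^i_w$ be $q^i_w$ rounded up to a multiple of $\Delta^{-2}$, and put
\[
g^i_w=\one[U_w\le\bar q^i_w]-\one[w\in X_i].
\]

We check that $g^i_w$ is admissible at $w$. Let $i\ge1$ and $|D|\le\kappa$. Obtain $\tilde g\ge g^i_w$ by replacing $Y_{q^{i-1}}(w)$ with $Y^D_{q^{i-1}}(w)$, and ignore the rounding for the moment. Then $\tilde g=0$ if $U_w\le p_w$. Given $U_w>p_w$, it is a difference $I-J$ of independent Bernoulli variables with means
\[
\alpha=\PP\big[Y_{q^{i-1}}(w)\ge(1+\eps)r(w)\big]\qquad\text{and}\qquad\beta\ge\PP\big[Y_{q^{i-1}}(w)\ge r(w)+2\gamma+\kappa\big].
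\]
As $2\gamma+\kappa\le\eps r(w)/2$, \eqref{e:shift} gives $\alpha\prec\beta$, and so $\EE e^{\theta\tilde g}\le1$ by \eqref{e:IJ}. For $i=0$ the function without rounding is identically zero. In both cases the rounding adds at most $e^\theta\Delta^{-2}\le1/\Delta$ to the expectation, as required.

Let $Z^i(v)=\sum_{w\in N(v)}g^i_w$. The vector $(\bar q^i_w)_{w\in N(v)}$ is non-decreasing in $i$, so it takes at most $\Delta^3+1$ values. As the tests at $v$ we take $Z^i(v)$ for those $i$ at which this vector takes a new value. While the vector is constant, $Z^i(v)$ can only decrease. Hence
\[
|N(v)\cap X_i|>Y_{q^i}(v)-\gamma\qquad\text{for all }v\notin E\text{ and all }i\ge0.
\]
It follows that a vertex $v\in X_{i+1}\setminus(A\cup\overline E)$ has more than $Y_{q^i}(v)-2\gamma\ge r(v)$ neighbours in $X_i\setminus\overline E$. By induction, $X_i\setminus\overline E\subseteq[A]$ for every $i$. Together with Lemma~\ref{l:closure}, this proves the lower bound in Theorem~\ref{t:main}.

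Suppose now that $q(p,(1+\eps)r)\equiv1$. Since $p_v<1$, this forces $d(v)\ge(1+\eps)r(v)$ for every $v$. Almost surely $X_i=V$ for large $i$, and so $V\setminus[A]\subseteq\overline E$. Each vertex $v\in V\setminus[A]$ has more than $d(v)-r(v)\ge\gamma$ neighbours in $V\setminus[A]$. By Lemma~\ref{l:closure}, this set is empty with probability at least $1-\Delta^{-6}$.

\subsection{The upper bound}

Let $q=q(p,(1-\eps)r)$, and define
\[
X=A\cup\{w:Y_q(w)\ge r(w)-2\gamma\}\qquad\text{and}\qquad g_w=\one[w\in X]-\one[U_w\le q_w].
\]
As $q$ is a fixed point, $\PP[w\in X]\le q_w$.

Given $D$, obtain $\tilde g\ge g_w$ by replacing the event $Y_q(w)\ge r(w)-2\gamma$ with $Y^D_q(w)\ge r(w)-2\gamma-\kappa$. Again $\tilde g=0$ if $U_w\le p_w$. Given $U_w>p_w$, it is a difference of independent Bernoulli variables with means
\[
\alpha\le\PP\big[Y_q(w)\ge(1-\eps/2)r(w)\big]\qquad\text{and}\qquad\beta=\PP\big[Y_q(w)\ge(1-\eps)r(w)\big].
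\]
So $g_w$ is admissible at $w$, by \eqref{e:IJ} and \eqref{e:shift}.

This time we give each vertex $v$ the single test $\sum_{w\in N(v)}g_w=|N(v)\cap X|-Y_q(v)$. For the resulting set $\overline E$ we have
\begin{equation}\label{e:closed}
|N(v)\cap(X\cup\overline E)|<Y_q(v)+2\gamma\qquad\text{for all }v\notin\overline E.
\end{equation}
If also $v\notin X$, then the right-hand side is less than $r(v)$. The infection therefore cannot leave $X\cup\overline E$, that is,
\begin{equation}\label{e:contained}
[A]\subseteq X\cup\overline E.
\end{equation}
By Lemma~\ref{l:closure}, $\PP[v\in[A]]\le q_v+\Delta^{-6}$. This completes the proof of Theorem~\ref{t:main}.\qed

\section{The majority rule --- Theorem~\ref{t:majority}}\label{s:majority}

From now on $p$ is constant. In this section $\delta$ is assumed to be large. We need two facts about the mean-field recursion.

\begin{lemma}\label{l:gap}
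Suppose that $r(v)\le0.6\,d(v)$ for all $v$, and let $q=q(p,r)$. If $\EE Y_q(v)\ge0.9\,d(v)$ for all $v$, then $q\equiv1$.
\end{lemma}

\begin{proof}
Let $x=\max_v\big(1-\EE Y_q(v)/d(v)\big)\le0.1$. If $x>0$, then every vertex satisfies
\[
1-q_v\le\PP\big[d(v)-Y_q(v)\ge0.4\,d(v)\big]\le(ex/0.4)^{0.4\delta}<x.
\]
This is impossible, since $x$ is an average of some of the numbers $1-q_v$.
\end{proof}

\begin{lemma}\label{l:sprinkle}
Let $0<\alpha\le1/2$ and $\delta^{-3/4}\le\eps\le1/100$, and set $p'=p+20\eps(1-p)$. If $q(p,\alpha d)\equiv1$, then $q(p',(\alpha+\eps)d)\equiv1$.
\end{lemma}

\begin{proof}
Write the iterates of the two recursions as $1-h^i$ and $1-\hat h^i$. We show by induction that
\begin{equation}\label{e:sprinkle}
\hat h^i\le\eps+(1-\eps)(1-20\eps)h^i.
\end{equation}
This is clear for $i=0$. Fix a vertex $v$ of degree $d$. Let $H$ contain each $w\in N(v)$ independently with probability $h^i_w$. Obtain $H'$ by deleting each element of $H$ with probability $20\eps$, and then adding each neighbour of $v$ with probability $\eps$. By the induction hypothesis,
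\[
\hat h^{i+1}_v\le(1-20\eps)(1-p)\,\PP\big[|H'|>(1-\alpha-\eps)d\big].
\]

Let $k=\lfloor(1-\alpha)d\rfloor\ge0.4d$. Given $|H|\le k$, the size of $H'$ is dominated by $\Bin(k,1-20\eps)+\Bin(d,\eps)$. By Chernoff's inequality, these terms are at most $k-4\eps d$ and $2\eps d$ except with probability at most $2e^{-\eps d/3}\le\eps$. Hence
\[
\PP\big[|H'|>(1-\alpha-\eps)d\big]\le\eps+(1-\eps)\,\PP[|H|>k].
\]
Since $h^{i+1}_v=(1-p)\PP[|H|>k]$, this proves \eqref{e:sprinkle}. As $h^i\to0$, the second fixed point is at least $1-\eps$ everywhere, and Lemma~\ref{l:gap} applies.
\end{proof}

In the setting of Theorem~\ref{t:majority}, \eqref{e:cond} and $\kappa\ge1$ imply that $\eps\ge\delta^{-3/4}$, so Lemma~\ref{l:sprinkle} is available.

\subsection{The $1$-statement}

If $p^*(G)+20\eps<p<1$, then $q(p,(1+\eps)d/2)\equiv1$ by Lemma~\ref{l:sprinkle} and monotonicity. By Theorem~\ref{t:main}, whp $A$ percolates.

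\subsection{The $0$-statement}

If $p<p^*(G)-20\eps$, then $q=q(p,(1-\eps)d/2)$ is not identically $1$, again by Lemma~\ref{l:sprinkle}. By Lemma~\ref{l:gap} there is a vertex $v$ with $\EE Y_q(v)<0.9\,d(v)$. Whp $Y_q(v)\le0.95\,d(v)$ and $v\notin\overline E$. In that case \eqref{e:closed} and \eqref{e:contained} show that fewer than $0.95\,d(v)+2\gamma\le d(v)$ neighbours of $v$ are ever infected. So whp $A$ does not percolate.\qed

\section{Regular graphs --- Theorem~\ref{t:regular}}\label{s:regular}

\subsection{Solving the recursion}

Let
\[
P(x)=\frac12-\frac12\sqrt{\frac{\log\delta}{\delta}}-\frac{x}{2\sqrt{\delta\log\delta}}\qquad\text{and}\qquad u^*=\min_{x\in\mathbb R}\left(x+\frac{e^{-x}}{\sqrt{2\pi}}\right)=1-\frac{\log2\pi}{2}.
\]
Thus $P$ is decreasing, $P(u^*)=\hat p(\delta)$, and the minimum is attained at $x=u^*-1$. We state the next lemma for arbitrary graphs, since it will be used again for products.

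\begin{lemma}\label{l:solve}
Fix $u\in\mathbb R$, let $\delta$ be large, and let $q=q(P(u),d/2)$.
\begin{enumerate}[$(a)$]
\item If $u>u^*$, then $q\not\equiv1$.
\item If $u<u^*$ and every vertex in $B(v,\log^2\delta)$ has degree at most $\delta+\delta^{0.9}$, then $q_v\ge0.9$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a vertex of degree $d$, the map $F$ sends the constant vector $P(x)$ to $P(u-\psi_d(x))$, where
\[
\psi_d(x)=2(1-P(u))\sqrt{\delta\log\delta}\;\PP\big[\Bin(d,P(x))\ge d/2\big].
\]
Suppose that $\delta\le d\le\delta+\delta^{0.9}$ and $-\log\delta\le x\le O(1)$. By \eqref{e:normal}, the last probability is $(1+o(1))\PP[\mathcal N(0,1)\ge y]$, where $y=\sqrt{\log\delta}+x/\sqrt{\log\delta}$. Hence, uniformly for bounded $x$,
\begin{equation}\label{e:psi}
\psi_d(x)=e^{-x}/\sqrt{2\pi}+o(1).
\end{equation}
For $-\log\delta\le x\le0$ we have $y^2\le\log\delta+x$, and so $\psi_d(x)=\Omega(e^{-x/2})$.

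$(a)$ The right-hand side of \eqref{e:psi} is an upper bound for all $d\ge\delta$. This follows from \eqref{e:normal} if $d\le3\delta$, and from Hoeffding's inequality otherwise. So $x=u^*-1$ satisfies $u-\psi_d(x)\ge x$ for all $d\ge\delta$. By induction all the iterates are at most $P(x)<1$.

$(b)$ By the two estimates above there is $c'=c'(u)>0$ such that $u-\psi_d(x)\le x-c'$ for all $x\in[-\log\delta,u]$ and $d\in[\delta,\delta+\delta^{0.9}]$. So for such $x$ and $j\le\log^2\delta$, if $q\ge P(x)$ on $B(v,j+1)$, then $q\ge P(x-c')$ on $B(v,j)$. Starting from $q\ge P(u)$, after $O(\log\delta)$ steps we find that $q\ge P(-\log\delta)=1/2$ on $B(v,2)$. Two further steps give $q\ge0.7$ on $N(v)$ and then $q_v\ge0.9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:regular}$(i)$ and $(iii)$]
By Lemmas~\ref{l:gap} and~\ref{l:solve}, every $d$-regular graph satisfies $p^*(G)=\hat p(d)+o(1/\sqrt{d\log d})$. Fix $\alpha>0$ and let $\rho=d/2$. For $\eps=\alpha\sqrt{\log d/d}$ the right-hand side of \eqref{e:cond} is $\Omega(\sqrt{d\log d})$, and for $\eps=\alpha/\sqrt{d\log d}$ it is $\Omega(\sqrt d/\log^2d)$. Both statements now follow from Theorem~\ref{t:majority}.
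\end{proof}

\subsection{The condition is best possible}

\begin{proof}[Proof of Theorem~\ref{t:regular}$(ii)$]
Let $D\to\infty$. By a theorem of Erd\H os and Sachs \cite{ES}, there is a $D$-regular graph $H$ with girth at least $\log^2D$ and at most $\exp(2\log^3D)$ vertices. Obtain $G$ by replacing each vertex of $H$ with a \emph{class} of $b=\lfloor2\eta^2D\log D\rfloor$ vertices, and each edge with a complete bipartite graph. Then $G$ is regular of degree $d=Db$, where $b=(\eta+o(1))\sqrt{d\log d}$ and $D=d^{1/2-o(1)}$.

A graph of minimum degree at least $3$ on $D^{O(1)}$ vertices has a cycle of length $O(\log D)$, and so is not a subgraph of $H$. It follows that $G$ is locally $2b$-degenerate.

Let $p$ be as in the statement. Whp every class contains between $pb-b^{2/3}$ and $pb+b^{2/3}$ vertices of $A$. Fix a root class and regard one of its neighbours as its parent. Up to any bounded depth we then see a tree in which each class $x$ has $D-1$ children. Let $S(x)\sim\Bin(d-b,p)$ be the number of vertices of $A$ in these children. Call $x$ \emph{$j$-active} if
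\[
S(x)+Jb/3\ge d/2-pb+b^{2/3},
\]
where $J$ is the number of $(j-1)$-active children of $x$, and $J=0$ if $j=0$. On the event above, induction on $j$ shows that every $j$-active class is contained in $[A]$.

Let $\pi_j$ be the probability that a class is $j$-active. The variables $S(x)$ and $J\sim\Bin(D-1,\pi_{j-1})$ are independent. The class $x$ is active if $S(x)$ exceeds its mean by
\[
\left(\frac{1+\eta/3}{2}+o(1)\right)\sqrt{d\log d}-\frac{Jb}{3}.
\]
By \eqref{e:normal}, this has probability at least $d^{-1}$ if $J=0$, and at least $d^{-1/2+\eta/4}$ if $J\ge1$. Therefore $\pi_0\ge d^{-1}$ and
\[
\pi_{j+1}\ge\tfrac12d^{-1/2+\eta/4}\min\{1,(D-1)\pi_j\}\ge\min\big\{d^{-1/2+\eta/5},\ d^{\eta/5}\pi_j\big\}.
\]
So $\pi_j\ge d^{-1/2+\eta/5}$ for some bounded $j$. By the Chernoff and Hoeffding inequalities, except with probability at most $2\exp(-d^{\eta/6})$ the root has $J\ge d^{\eta/6}$ such children and $S\ge\EE S-d^{\eta/6}b/4$. It is then $(j+1)$-active. A union bound over the roots completes the proof.
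\end{proof}

\section{Product graphs --- Theorem~\ref{t:product}}\label{s:product}

Here $n\le\delta\le\Delta\le Kn$, and $G_n$ is locally $o(\sqrt\delta/\log^2\delta)$-degenerate by Lemma~\ref{l:examples}$(b)$. So \eqref{e:cond} holds with $\rho=\delta/2$ and $\eps=\alpha/\sqrt{\delta\log\delta}$ for every fixed $\alpha>0$. By Theorem~\ref{t:majority} and Lemma~\ref{l:solve}$(a)$, it suffices to show that $q=q(P(u),d/2)$ is identically $1$ for every fixed $u<u^*$.

Let $z$ be a vertex of minimum degree. We show that $q_v\ge0.9$ for all $v$, by induction on the distance from $v$ to $z$.

If $v$ differs from $z$ in at most $n^{2/3}$ coordinates, then all degrees in $B(v,\log^2\delta)$ are at most $\delta+K(n^{2/3}+\log^2\delta)\le\delta+\delta^{0.9}$, and Lemma~\ref{l:solve}$(b)$ applies.

Otherwise, since the factors are connected, $v$ has at least $n^{2/3}$ neighbours which are closer to $z$. These have $q_w\ge0.9$, and all other neighbours have $q_w\ge P(u)$. Thus
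\[
\EE Y_q(v)\ge P(u)d(v)+0.4\,n^{2/3}\ge d(v)/2+n^{2/3}/3,
\]
and Hoeffding's inequality gives $q_v\ge0.9$. By Lemma~\ref{l:gap}, $q\equiv1$.\qed

\section{Small thresholds on the hypercube --- Theorem~\ref{t:cube}}\label{s:cube}

We identify the vertex set with $\mathbb Z_2^n$, with standard basis $e_1,\dots,e_n$. We may assume that $\eps\le1/48$.

For part $(i)$, note that $Q^n$ is locally $O(\log n)$-degenerate, so \eqref{e:cond} holds for every fixed $\eps$. If $p=(1-3\eps)r/n$, then Chernoff's inequality shows that the iterates for the threshold $(1-\eps)r$ never exceed $(1-2\eps)r/n$. By Theorem~\ref{t:main} the probability of percolation is less than $1/2$. If $p=(1+2\eps)r/n$, then $q^1\ge0.9$ for the threshold $(1+\eps)r$, so whp $A$ percolates by Lemma~\ref{l:gap} and Theorem~\ref{t:main}.

\subsection{The $1$-statement in $(ii)$}

Let $p=\frac rnn^{-(1-\eps)/r}$. Call a vertex of weight $3$ \emph{good} if it lies in $A$, and a vertex of weight $j\le2$ good if it has at least $r$ good neighbours of weight $j+1$. Good vertices lie in $[A]$.

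Since $r=o(\log n)$, a vertex of weight $2$ is good with probability at least $\binom{n-2}{r}p^r(1-p)^n\ge n^{-1+\eps-o(1)}$. Let $Z$ count the good neighbours of weight $2$ of a vertex $e_i$. Lemma~\ref{l:Finner} with $k=2$ gives
\[
\PP[Z<r]\le e^r\,\EE e^{-Z}\le\exp(-n^{\eps/2}).
\]
If $0$ is not good, then at least $n/2$ of the vertices $e_i$ are not good. By Lemma~\ref{l:Finner} with $k=3$, this has probability at most $2^n\exp(-n^{1+\eps/2}/6)=o(2^{-n})$. By symmetry and a union bound, whp $A$ percolates.

\subsection{The $0$-statement in $(ii)$}

Write $\langle S\rangle$ for the set eventually infected by $S$ when all thresholds equal $6$.

\begin{lemma}\label{l:volume}
There is an absolute constant $C_0$ such that $|\langle S\rangle|\le n^{C_0|S|^{1/5}}$ for all $n\ge2$ and $S\subseteq\mathbb Z_2^n$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the projection onto a set of $k$ coordinates. Six neighbours of a vertex $v$ are either mapped to six distinct neighbours of $\varphi(v)$, or one of them is mapped to $\varphi(v)$. Hence $\varphi(\langle S\rangle)\subseteq\langle\varphi(S)\rangle$.

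Morrison and Noel \cite{MN} proved that, for fixed $t$, every set which percolates on $Q^k$ with threshold $t$ has size at least $\frac{1+o(1)}{t}\binom{k}{t-1}$. So if $\varphi$ maps $\langle S\rangle$ onto $\mathbb Z_2^k$, then $k=O(|S|^{1/5})$. In other words, $\langle S\rangle$ has VC-dimension $O(|S|^{1/5})$. By the Sauer--Shelah lemma \cite{Sauer}, a subset of $\mathbb Z_2^n$ of VC-dimension $k$ has at most $(n+1)^k$ elements.
\end{proof}

After rescaling $\eps$, it suffices to consider $p=\frac rnn^{-(1+4\eps)/r}$. Set
\[
a=\lceil(1-3\eps)r\rceil,\qquad b=\lfloor\eps r\rfloor,\qquad k_0=\lfloor\eps^2r/4\rfloor,\qquad k_{i+1}=k_i^2,\qquad\ell=\lceil\log_2\log n\rceil.
\]
If $C$ is large, then $a+2b+5\ell<r$. Also
\begin{equation}\label{e:base}
\binom nap^a\le e^{O(r)}n^{-(1+4\eps)(1-3\eps)}\le n^{-1-\eps/2}.
\end{equation}

The \emph{mass} of a family $\mathcal M$ of vertex sets is $\mu(\mathcal M)=2^{-n}\sum_{S\in\mathcal M}p^{|S|}$. We construct translation-invariant families $\mathcal M_0,\mathcal M_1,\dots$ such that
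\begin{equation}\label{e:marks}
\mu(\mathcal M_i)\le n^{-k_i}\qquad\text{and}\qquad|S|\le k_i^3\ \text{ for all }S\in\mathcal M_i.
\end{equation}
The family $\mathcal M_0$ consists of the sets $\{v+e_h+e_j:h\in I,\ j\in J_h\}$, where $v$ is a vertex, $I$ is a set of $b$ directions, and each $J_h$ is a set of $a$ directions outside $I$. These sets have size $ab\le k_0^3$, and $\mu(\mathcal M_0)\le\big(n\binom nap^a\big)^b\le n^{-k_0}$ by \eqref{e:base}.

Suppose that $\mathcal M_i$ has been defined. An \emph{$i$-cluster of order $1$} is a member of $\mathcal M_i$. If $S$ and $S'$ are disjoint $i$-clusters of orders $m$ and $m'$, and $\langle S\rangle$ and $\langle S'\rangle$ are at distance at most $2$, then $S\cup S'$ is an $i$-cluster of order $m+m'$. Let $\mathcal M_{i+1}$ be the family of $i$-clusters of order between $2k_i$ and $4k_i$.

A cluster $S$ of order at most $4k_i$ has size at most $4k_i^4\le k_{i+1}^3$, and so $|\langle S\rangle|\le n^{k_i/10}$ by Lemma~\ref{l:volume}. For two such clusters, at most $n^{k_i/5+2}$ translations bring $\langle S'\rangle$ within distance $2$ of $\langle S\rangle$. Let $\mu_m$ be the mass of the family of $i$-clusters of order $m$. Averaging over translations, we obtain
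\[
\mu_m\le n^{k_i/5+2}\sum_{j=1}^{m-1}\mu_j\mu_{m-j}\qquad\text{for }2\le m\le4k_i.
\]
Since the Catalan numbers are at most $4^m$, it follows that
\begin{equation}\label{e:clusters}
\mu_m\le\big(4n^{k_i/5+2}n^{-k_i}\big)^m\le n^{-2k_im/3}\qquad\text{for }1\le m\le4k_i.
\end{equation}
Summing over $m\ge2k_i$ proves \eqref{e:marks} for $i+1$. As $k_\ell\ge n$, whp $A$ contains no member of $\mathcal M_\ell$. We assume this from now on.

We now cover $A$ by a set which the infection cannot leave. Let $\mathcal A_0$ be a maximal family of disjoint members of $\mathcal M_0$ contained in $A$, and let $A'$ be the rest of $A$. Let $X$ be the set of vertices with at least $a+b$ neighbours in $A'$. Every vertex has fewer than $b$ neighbours in $X$, since otherwise $A'$ would contain a member of $\mathcal M_0$.

Given a disjoint family $\mathcal A_i\subseteq\mathcal M_i$, regard its members as active $i$-clusters of order $1$. While there are two active clusters $S$ and $S'$ with $\langle S\rangle$ and $\langle S'\rangle$ at distance at most $2$, merge them. Set the result aside if its order is at least $2k_i$. The clusters set aside form a disjoint family $\mathcal A_{i+1}\subseteq\mathcal M_{i+1}$. Let $X_i$ be the union of the sets $\langle S\rangle$ over the clusters which are active at the end. These sets are pairwise at distance at least $3$, so a vertex outside $X_i$ has at most $5$ neighbours in $X_i$.

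Since $\mathcal A_\ell$ is empty, the set $W=A'\cup X\cup X_0\cup\dots\cup X_{\ell-1}$ contains $A$. A vertex outside $W$ has at most $a+2b+5\ell<r$ neighbours in $W$, so $[A]\subseteq W$. By \eqref{e:base}, \eqref{e:clusters} and translation invariance,
\[
\PP[0\in W]\le p+\binom nap^a+\sum_{i<\ell}\sum_{m\ge1}n^{k_i/10}n^{-2k_im/3}=o(1).
\]
So whp $A$ does not percolate.

\subsection{Nucleation}

For part $(iii)$ we use the layer-by-layer growth which underlies the conjecture in \cite{BBM10}, keeping track of the dependence on $r$. Let $c_1=\lceil\log^2n\rceil$, $c_{t+1}=5c_t^2$ and $p=2^{-c_1}$. Let $\Phi_t(k)$ be the probability of percolation on $Q^k$ with threshold $t$. We claim that, for $t\le\log\log n$,
\[
\Phi_t(k)\ge2^{-c_t}\ \text{ for all }k\ge0\qquad\text{and}\qquad1-\Phi_t(k)\le\exp\big(-2^{k/3^t}\big)\ \text{ for all }k\ge4c_t.
\]
Both hold for $t=1$, since $\Phi_1(k)=1-(1-p)^{2^k}$. For the induction step, note that $3^{t+1}\le k^{0.6}$ whenever $k\ge c_1$.

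Partition $Q^k$ into a vertex followed by subcubes of dimensions $0,1,\dots,k-1$, so that every vertex of each subcube has a neighbour in an earlier part. This shows that
\[
\Phi_{t+1}(k)\ge p\prod_{j<k}\Phi_t(j)\ge2^{-c_1-4c_t^2-1}\ge2^{-c_{t+1}}.
\]

Now let $k\ge4c_{t+1}$, and split $Q^k$ into $2^{\lfloor k/2\rfloor}$ disjoint subcubes of dimension $\lceil k/2\rceil$. Suppose that $A$ percolates within one of them with threshold $t+1$, and within every subcube of dimension at least $k/2$ with threshold $t$. Then $A$ percolates on $Q^k$ with threshold $t+1$, one dimension at a time. As there are $3^k$ subcubes,
\[
1-\Phi_{t+1}(k)\le\exp\big(-2^{k/4-1}\big)+3^k\exp\big(-2^{k/(2\cdot3^t)}\big)\le\exp\big(-2^{k/3^{t+1}}\big).
\]
This proves the claim. Finally, $5c_r=(5c_1)^{2^{r-1}}=n^{o(1)}$ for $r\le\log\log n$, and so $\Phi_r(n)\to1$.\qed

\section{Discussion}\label{s:discussion}

The universal behaviour found in \cite{BBM09,CEGK24,CEGK25} is a special case of a mean-field principle which needs only the sparsity of small subgraphs. Our degeneracy bound is best possible for the class as a whole, but we have not characterised the individual graphs which behave universally. A dense subgraph should matter only if it is infected often enough and passes the infection on. Hamming graphs with large alphabets would be a natural first case to examine.

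Our results bound the width of the critical window, but do not determine it. If the transition is driven by the global density, then the window might be extremely narrow.

\begin{question}
Does the critical window for majority bootstrap percolation on $Q^n$ have width $2^{-n/2+o(n)}$?
\end{question}

Finally, Theorem~\ref{t:cube} locates the end of the mean-field regime only up to a constant factor, and in part $(ii)$ it determines only the logarithm of $np_c/r$. The construction in part $(iii)$ suggests the following sharper picture.

\begin{question}
Fix $\eps>0$ and let $(1+\eps)\log_2\log n\le r\le n/2$. Is $p_c(Q^n,r)$ asymptotically equal to the critical probability of the $n$-regular tree?
\end{question}

\end{document}
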